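# Density Evolution and the Gap to Capacity on Non-Erasure Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irregular low-density parity-check (LDPC) ensembles with a single check degree achieve the capacity of the binary erasure channel under belief propagation. On the Gaussian channel, optimized ensembles with concentrated check degrees come within 0.0045 dB of the Shannon limit, and it has long been expected that this gap vanishes as the degrees grow. This paper proves that it does not. Consider any binary-input memoryless channel, symmetric or not, other than an erasure channel. Whenever density evolution succeeds, the design rate falls short of the symmetric information rate by at least $c\kappa^{-6}$, where $\kappa$ is the normalized second moment of the check degree and $c>0$ depends only on the channel. The bound is uniform over all variable degree distributions and all average check degrees. The gap is also at least $c\Lambda_2^6$, where $\Lambda_2$ is the fraction of degree-two variable nodes. A positive gap persists when a small residual bit error rate is tolerated, and for any bounded number of distinct check degrees. It also holds for systematic irregular repeat-accumulate codes. The proofs combine a quantitative matching condition with a new iterative bound on a complex Bhattacharyya parameter.

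## I. Introduction

Low-density parity-check (LDPC) codes [1] with irregular degrees achieve the capacity of the binary erasure channel (BEC) under belief propagation (BP) decoding [2]. Only the variable nodes need to be irregular, since a single check degree of order $\log(1/\epsilon)$ suffices for a gap $\epsilon$ [3].

Density evolution [4] carried this design method to other channels. Numerical searches found excellent ensembles with two or three consecutive check degrees [5], a choice supported by the Gaussian approximation [6]. As the maximum variable degree was increased, the thresholds of such ensembles came within 0.0045 dB of the Shannon limit of the Gaussian channel [7], which suggested that they converge to it. Wang, Kulkarni and Poor [8] extended density evolution to linear codes on asymmetric channels. They optimized ensembles for the z-channel, and proposed their method as a way to construct codes approaching the symmetric information rate. Whether degree optimization reaches the limit on any channel besides the BEC is listed as a central open problem in [9] and [10]. Capacity has since been achieved by spatial coupling [11], [12], which uses a different graph structure.

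The known converse results leave the question open. Those valid for all decoders give a gap that is exponentially small in the average check degree [1], [13]. Sason [14] derived constraints on the degree distributions of capacity-approaching sequences. Liu and Urbanke [15] showed that many sequences designed for the BEC fail to achieve capacity elsewhere, but this does not constrain a sequence designed for the channel at hand. The matching condition of Méasson, Montanari and Urbanke [16] describes what a capacity-achieving sequence must do, without deciding whether it can be done.

We show that with concentrated check degrees it can be done only on the BEC. More generally, we bound the gap of every degree distribution pair from below in terms of the spread of its check degrees. The argument has two parts.

The first part says that a small gap forces *every* step of density evolution to be small. This is a quantitative form of the matching condition. We derive it from the Bethe entropy, which is, up to sign, the potential functional of [17]. For the BEC, an area argument of this kind was used in [18] to bound the number of iterations.

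The second part says that, on a non-erasure channel, some step near the end of decoding is not small. In that phase errors travel along paths of degree-two variable nodes. After weighting by the Bhattacharyya factor, the log likelihood ratio (LLR) on such a path performs a random walk. The check nodes cut this walk off at large LLRs, and the resulting loss is too large for nodes of higher degree to offset. Decoding therefore finishes faster than matching allows. Only on the BEC does the walk stand still.

The effect of such a cutoff on a traveling front was found by Brunet and Derrida [19], and it governs the recovery transition of planted matchings [20], [21]. In coding, a related distinction between the BEC and other channels appears in the analysis of saturated BP [22]. None of these results is needed in our proofs, where the effect is captured by an elementary inequality.

Section II fixes the notation, and Section III develops the new iterative bound. The main theorems are stated in Section IV. Section V establishes the matching, stability and convergence estimates, and proves the first theorem. Section VI discusses the scope of the results, Section VII treats multi-edge ensembles, and Section VIII concludes. The remaining two proofs are in the appendices.

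## II. Formulations

### A. Binary-Input Memoryless Channels

Let a uniform bit $X$ be observed through a channel with output $Y$, and put
$$D=\mathsf P(X=0|Y)-\mathsf P(X=1|Y),\qquad L=\ln\frac{1+D}{1-D},\qquad Z=\sqrt{1-D^2}.$$
Thus $L$ is the LLR, $D=\tanh(L/2)$ and $Z=\operatorname{sech}(L/2)$. We identify a channel $\mathsf x$ with the *unconditional* law of $D$. This law has mean zero but need not be symmetric. The useless channel is $\Delta_0$ and the perfect channel is $\Delta_\infty$. A convex combination of laws is a channel chosen at random, with the choice known to the receiver.

Let $H(\mathsf x)=H(X|Y)$ in nats, and
$$e(\mathsf x)=\mathsf E(1-|D|),\qquad u(\mathsf x)=\mathsf EZ^2,\qquad B(\mathsf x)=\mathsf EZ.$$
These are twice the error probability, the minimum mean-square error, and the Bhattacharyya parameter. They satisfy
$$e\le u\le B\le\sqrt u\le\sqrt{2e}.\tag{1}$$

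Write $\mathsf x\preceq\mathsf x'$ if $\mathsf x$ is degraded with respect to $\mathsf x'$. In that case $\int f\,d(\mathsf x'-\mathsf x)\ge0$ for every continuous convex $f$, by Jensen's inequality. The two conditional output laws of $\mathsf x$ have a common part of mass $e(\mathsf x)$. Hence $\mathsf x$ is degraded with respect to the BEC with any erasure probability $\omega\le e(\mathsf x)$. This is the *erasure decomposition* of [5], [8].

The transmission channel is denoted by $\mathsf W$. We put $r=B(\mathsf W)$ and $C=1-H(\mathsf W)/\ln2$. The number $C$ is the symmetric information rate, which is the capacity when $\mathsf W$ is symmetric.

**Definition 1 (Non-Erasure Channel).** The channel $\mathsf W$ is *non-erasure* if $\mathsf P(0<|L|<\infty)>0$.

Every other channel is equivalent to a BEC. A non-erasure channel has $r>0$ and $0<C<1$.

### B. LDPC Code Ensembles

Let $\Lambda_i$ be the fraction of variable nodes of degree $i$, and let $m_k$ be the number of degree-$k$ check nodes per variable node. Both sequences have finite support. Variable degrees are at least two and, as in [8], check degrees are at least three. With $d=\sum_ii\Lambda_i=\sum_kkm_k$, the edge degree distributions and the design rate are
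$$\lambda_i=\frac{i\Lambda_i}{d},\qquad\rho_k=\frac{km_k}{d},\qquad R=1-\sum_km_k.$$
As usual, $\lambda(t)=\sum_i\lambda_it^{i-1}$ and $\rho(t)=\sum_k\rho_kt^{k-1}$.

Let $d_c$ be the degree of a uniformly chosen check node. We measure its spread by
$$\kappa=\frac{\mathsf Ed_c^2}{(\mathsf Ed_c)^2},\qquad\tau=\frac{\sum_kk^2m_k}{d^2}=\frac{\kappa}{1-R}.$$
A check-regular ensemble has $\kappa=1$, and two consecutive check degrees give $\kappa\le37/36$. Since $k\ge3$,
$$\tfrac23\tau d\le\rho'(1)\le\tau d.\tag{2}$$

### C. Density Evolution

The channel $\mathsf x\circledast\mathsf x'$ makes two conditionally independent observations of one bit. The channel $\mathsf x\boxplus\mathsf x'$ is the law of $DD'$ for independent $D\sim\mathsf x$ and $D'\sim\mathsf x'$. It describes the sum of two independent uniform bits. Both operations preserve degradation. Put
$$\lambda(\mathsf y)=\sum_i\lambda_i\mathsf y^{\circledast(i-1)},\qquad\rho(\mathsf x)=\sum_k\rho_k\mathsf x^{\boxplus(k-1)}.$$
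In this notation the codeword-averaged density evolution of [8] is
$$\mathsf x_0=\mathsf y_0=\Delta_0,\qquad\mathsf x_{l+1}=\mathsf W\circledast\lambda(\mathsf y_l),\qquad\mathsf y_{l+1}=\rho(\mathsf x_{l+1}).\tag{3}$$
We write $\mathsf y_{l+1}=F(\mathsf y_l)$. By induction, both sequences improve with $l$.

For symmetric $\mathsf W$, (3) is the recursion of [4]. For the coset ensemble, $\mathsf W$ is replaced by its symmetrization $\mathsf W\boxplus\Delta_\infty$. This channel has the same $C$ and is non-erasure whenever $\mathsf W$ is, so our results cover both linear and coset codes.

The residual bit error rate and bit entropy are
$$p_e=\lim_{l\to\infty}\frac12\sum_i\Lambda_i\,e(\mathsf W\circledast\mathsf y_l^{\circledast i}),\qquad h=\lim_{l\to\infty}\sum_i\Lambda_iH(\mathsf W\circledast\mathsf y_l^{\circledast i}).$$
By Fano's inequality, $h$ is at most the binary entropy of $p_e$. Since $B$ is multiplicative under $\circledast$, (1) shows that for $r>0$ we have $p_e=0$ if and only if $B(\mathsf y_l)\to0$.

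## III. Density Evolution: A New Iterative Bound

From now on $\mathsf W$ is non-erasure unless stated otherwise.

### A. Preliminaries

Stability is usually analyzed through the bound $B(F(\mathsf y))\le r\rho'(1)\lambda(B(\mathsf y))$; see [8]. This bound cannot distinguish $\mathsf W$ from a BEC with the same $r$. We therefore track the complex parameter
$$\Phi_\theta(\mathsf x)=\mathsf E\,Ze^{\mathrm i\theta L}=\mathsf E\big[e^{(\mathrm i\theta-1/2)L}\,\big|\,X=0\big],$$
where infinite LLRs contribute zero. It is multiplicative under $\circledast$, and $|\Phi_\theta|\le\Phi_0=B$.

**Lemma 1.** There are $\sigma\in(0,1]$ and $\theta_0\in(0,1/6]$ such that for $0<\theta\le\theta_0$,
$$\max\{|\operatorname{Re}\Phi_\theta(\mathsf W)|,\ |\operatorname{Im}\Phi_\theta(\mathsf W)|\}\le r(1-\sigma\theta^2).$$

*Proof:* The ratio $\Phi_\theta(\mathsf W)/r$ is the characteristic function of a probability law on $\mathbb R$. As $\theta\to0$, its real part tends to one and its imaginary part tends to zero. By Definition 1, this law gives positive mass to some set $\{0<|L|\le a\}$. On that set, $1-\cos\theta L\ge\theta^2L^2/3$ whenever $\theta\le1/a$. ∎

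For example, $\Phi_\theta(\mathsf W)/r$ equals $\cos(\theta\ln\frac{1-p}p)$ on the binary symmetric channel with crossover probability $p$. On the z-channel with crossover probability $p$ it equals $e^{\mathrm i\theta\ln(1/p)}$.

Fix $\theta\in(0,\theta_0]$, and define
$$G_0=10B+|\operatorname{Re}\Phi_\theta|,\qquad G=G_0+|\operatorname{Im}\Phi_\theta|.$$
Both functionals are convex under mixtures, and
$$G_0\le11B,\qquad10B\le G\le12B.\tag{4}$$

### B. New Bound

The next lemma says that any disturbance of $\Phi_\theta$ at a check node is paid for by a loss in $B$.

**Lemma 2 (Check Node Inequality).** For $n\ge2$ and any channels $\mathsf x_1,\dots,\mathsf x_n$,
$$G(\mathsf x_1\boxplus\cdots\boxplus\mathsf x_n)\le\sum_{j=1}^nG_0(\mathsf x_j).$$

*Proof:* Let the $D_j\sim\mathsf x_j$ be independent and let $D=\prod_jD_j$. Define $L_j,Z_j,L,Z$ accordingly. Let $*$ be an index maximizing $Z_j$, and put
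$$S=\sum_{j\ne*}Z_j,\qquad t=\prod_{j\ne*}D_j.$$
Since $Z_*^2\le Z^2\le\sum_jZ_j^2\le Z_*^2+Z_*S$, we have
$$0\le Z-Z_*\le S/2,\qquad S\le2\Big(\sum_jZ_j-Z\Big).\tag{5}$$
Also,
$$|D_*|-|D|\le1-|t|\le\sum_{j\ne*}(1-|D_j|)\le S.$$

For $\ell\ge0$ put $z=\operatorname{sech}(\ell/2)$, $v=\tanh(\ell/2)$ and $\psi(\ell)=ze^{\mathrm i\theta\ell}$, with $\psi(\infty)=0$. We have $z'=-zv/2$, $v'=z^2/2$ and $z+v\ge1$. Therefore
$$|\psi'|\le|z'|+\theta z(v+z)=(1+2\theta)|z'|+2\theta v'.$$
Integrating from $|L|$ to $|L_*|$ gives
$$\big|\psi(|L|)-\psi(|L_*|)\big|\le(1+2\theta)S/2+2\theta S\le S.$$
It follows that
$$\Big|Z\cos\theta L-\sum_jZ_j\cos\theta L_j\Big|\le2S,$$
$$\Big|Z\sin\theta L-\sum_jZ_j\sin(\theta L_j)\prod_{i\ne j}D_i\Big|\le3S.$$
In both lines the terms with $j\ne*$ contribute at most $S$. In the second line, replacing $t$ by its sign costs at most a further $1-|t|\le S$.

The sum in the second line has mean zero, because $n\ge2$ and $\mathsf ED_i=0$. Taking expectations and using (5), the output channel $\mathsf y$ satisfies
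$$|\operatorname{Re}\Phi_\theta(\mathsf y)|+|\operatorname{Im}\Phi_\theta(\mathsf y)|\le\sum_j|\operatorname{Re}\Phi_\theta(\mathsf x_j)|+10\Big(\sum_jB(\mathsf x_j)-B(\mathsf y)\Big).$$
Rearranging proves the lemma. ∎

For use in Appendix I, variable nodes of degree zero and one are allowed in the next proposition.

**Proposition 1 (Iterative Bound).** Put $\gamma=\sigma\theta^2/24$ and $\xi=e^{-1/(2\theta)}$. Every channel $\mathsf y$ satisfies
$$G_0(\mathsf W\circledast\mathsf y)\le r\big[(1-\gamma)G(\mathsf y)+72\gamma\xi\big].\tag{6}$$
If $B(\mathsf y)\le3/4$, then
$$G(F(\mathsf y))\le r\lambda_2\rho'(1)\big[(1-\gamma)G(\mathsf y)+72\gamma\xi\big]+11\tau\big[\Lambda_1+3B(\mathsf y)^2\big].\tag{7}$$

*Proof:* Multiplicativity and Lemma 1 give
$$G_0(\mathsf W\circledast\mathsf y)\le r\Big[G(\mathsf y)-\sigma\theta^2\big(|\operatorname{Re}\Phi_\theta(\mathsf y)|+|\operatorname{Im}\Phi_\theta(\mathsf y)|\big)\Big].$$
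If $|L|\le1/\theta$ then $\cos\theta L\ge1/2$, and otherwise $Z\le2\xi$. Hence
$$\operatorname{Re}\Phi_\theta(\mathsf y)\ge B(\mathsf y)/2-3\xi\ge G(\mathsf y)/24-3\xi,$$
which proves (6).

By Lemma 2, convexity and (4),
$$G(F(\mathsf y))\le\rho'(1)\Big[\lambda_2G_0(\mathsf W\circledast\mathsf y)+\frac{11}d\sum_{i\ne2}i\Lambda_iB(\mathsf y)^{i-1}\Big].$$
For $b\le3/4$ and $i\ge3$ we have $ib^{i-1}\le3b^2$. Now (2) and (6) give (7). ∎

*Remark:* With $b=B(\mathsf y)$, we may take $\theta$ of order $1/\ln(1/b)$ while keeping $\xi$ negligible. The factor $1-\gamma$ then saves an amount of order $b/\ln^2(1/b)$. All variable nodes of degree three or more together contribute only $O(\tau b^2)$.

## IV. Gap to Capacity: Fundamental Theorems

**Theorem 1 (Gap to Capacity).** For every non-erasure channel $\mathsf W$ there is $c>0$ such that every ensemble with $p_e=0$ satisfies
$$C-R\ \ge\ c\,\max\{\kappa^{-6},\ \Lambda_2^{6}\}.$$

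**Corollary 1 (Characterization of the BEC).** Let $\mathsf W$ be any binary-input memoryless channel with $0<C<1$. There are check-regular ensembles with $p_e=0$ and design rates tending to $C$ if and only if $\mathsf W$ is equivalent to a BEC.

*Proof:* Theorem 1 with $\kappa=1$ gives necessity. The right-regular sequences of [3] achieve the capacity of the BEC, which gives sufficiency. ∎

*Remark 1:* The ratio of the maximum to the average check degree is at least $\kappa$. At gap $\epsilon$, this ratio must therefore be at least $(c/\epsilon)^{1/6}$. The maximum check degree of every ensemble thus grows at least as a power of $1/\epsilon$, whereas order $\log(1/\epsilon)$ suffices on the BEC.

*Remark 2:* Optimized ensembles typically have a large fraction of degree-two variable nodes. Sason [14] computed its positive limit along a capacity-achieving sequence, assuming a tight stability condition and bounded $\kappa$. By Theorem 1, such sequences exist only on the BEC. On every other channel, $\Lambda_2$ must vanish with the gap.

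Theorem 1 leaves two natural remedies. One could tolerate a small $p_e$ and remove it with an outer code of rate close to one. One could also add a few checks of very high degree, which makes $\kappa$ large. The next theorem excludes both.

**Theorem 2 (Necessity of Heavy Tails).** On a non-erasure channel, consider a sequence of ensembles with $R\to C$ and $p_e\to0$. Suppose that, for some scales $s_n>0$, the normalized check degree $d_c/s_n$ converges in distribution to a finite random variable $\Xi$ that is not almost surely zero. Then
$$\mathsf E\,\Xi^{3/2}=\infty.$$

**Corollary 2.** For every non-erasure $\mathsf W$ and every $T$ there is $c>0$ with the following property. If an ensemble has $\kappa\le T$, or has at most $T$ distinct check degrees of any sizes, then $R\le C-c$ or $p_e\ge c$.

*Proof:* Otherwise there is a sequence of ensembles of one of these two kinds with $p_e\to0$ and $\liminf R\ge C$. Proposition 2 below gives $(C-R)\ln2+h\ge0$, so $R\to C$.

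If $\kappa\le T$, take $s_n=\mathsf Ed_c$. A subsequence has a limit $\Xi$ with mean one and finite variance.

If there are at most $T$ degrees, order them by size and pass to a subsequence along which their node fractions converge. Let $s_n$ be the largest degree whose fraction has a positive limit. A further subsequence has a limit $\Xi\le1$ with $\mathsf P(\Xi=1)>0$.

Both cases contradict Theorem 2. ∎

Theorem 1 is proved in Section V, and Theorem 2 in Appendix I.

## V. Matching, Stability, & Convergence Rate

### A. Matching

Let $u_{k,l}=u(\mathsf x_l^{\boxplus(k-1)})$, let $u_{k,\infty}$ be its limit in $l$, and put
$$\delta=(C-R)\ln2+h.$$

**Proposition 2 (Quantitative Matching Condition).** For every ensemble and every binary-input channel,
$$\sum_km_k\Big[\sum_{l\ge0}(u_{k,l}-u_{k,l+1})^2+u_{k,\infty}^2\Big]\le64\,\delta.\tag{8}$$
Consequently $\delta\ge0$, and
$$\sum_{l\ge0}\big(u(\mathsf y_l)-u(\mathsf y_{l+1})\big)^2\le64\,\tau\delta.\tag{9}$$

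*Proof:* Let $\varphi(t)=(1+t)\ln(1+t)$ and $J(\mathsf x)=\mathsf E\varphi(D)$. Suppose a uniform even-weight word of length $k\ge2$ is observed through $\mathsf x_1,\dots,\mathsf x_k$. The joint law of the outputs has density $1+\prod_jD_j$ with respect to the product of its marginals. The conditional entropy of the word is therefore
$$\sum_jH(\mathsf x_j)-\ln2+J(\mathsf x_1\boxplus\cdots\boxplus\mathsf x_k).$$
For $k=2$ this reads
$$H(\mathsf x\circledast\mathsf y)=H(\mathsf x)+H(\mathsf y)-\ln2+J(\mathsf x\boxplus\mathsf y).\tag{10}$$

Define the Bethe entropy
$$U(\mathsf x,\mathsf y)=\sum_i\Lambda_iH(\mathsf W\circledast\mathsf y^{\circledast i})+\sum_km_k\big[kH(\mathsf x)-\ln2+J(\mathsf x^{\boxplus k})\big]-d\,H(\mathsf x\circledast\mathsf y).$$
It satisfies
$$U(\Delta_0,\Delta_0)=-(C-R)\ln2,\qquad U(\Delta_\infty,\mathsf y)=\sum_i\Lambda_iH(\mathsf W\circledast\mathsf y^{\circledast i}).\tag{11}$$

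*Updating $\mathsf y$.* Let $\mathsf x=\mathsf W\circledast\lambda(\mathsf y)$ and $\mathsf y\preceq\mathsf y'$. At a variable node of degree $i$, let $Y_1',\dots,Y_i'$ be observations through $\mathsf y'$. Let $V$ consist of the channel output and the versions of these observations degraded to $\mathsf y$. Then
$$U(\mathsf x,\mathsf y')-U(\mathsf x,\mathsf y)=\sum_i\Lambda_i\Big[\sum_{j=1}^iI(X;Y_j'|V)-I(X;Y_1',\dots,Y_i'|V)\Big]\ge0,\tag{12}$$
because the $Y_j'$ are independent given $(X,V)$.

*Updating $\mathsf x$.* Let $\mathsf y=\rho(\mathsf x)$ and $\mathsf x\preceq\mathsf x'$. For $s\in[0,1]$ put
$$\mathsf x(s)=(1-s)\mathsf x+s\mathsf x',\qquad f_k(s)=J(\mathsf x(s)^{\boxplus k}),\qquad M(s)=1-u(\mathsf x(s)).$$
By (10),
$$U(\mathsf x',\mathsf y)-U(\mathsf x,\mathsf y)=\sum_km_k\big[f_k(1)-f_k(0)-f_k'(0)\big].\tag{13}$$

Let $\mu$ and $\mu'$ be signed measures on $[-1,1]$ that are nonnegative on convex functions. We claim that for $|z|\le1$,
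$$\iint\varphi(zvw)\,\mu(dv)\mu'(dw)\ge\frac{z^2}{16}\int v^2\mu(dv)\int w^2\mu'(dw).\tag{14}$$
By continuity we may assume $|z|<1$. The function $\chi(v,w)=\varphi(zvw)-z^2v^2w^2/16$ satisfies
$$\partial_v^2\partial_w^2\chi=\frac{2z^2}{(1+zvw)^3}-\frac{z^2}4\ge0.$$
Thus $\partial_v^2\chi$ is convex in $w$, so $\int\chi\,\mu'(dw)$ is convex in $v$. Integrating against $\mu$ proves (14).

Take $\mu=\mu'=\mathsf x'-\mathsf x$ and average over $z\sim\mathsf x(s)^{\boxplus(k-2)}$. This gives $f_k''\ge(M^k)''/16$. The function $q=M^{k/2}$ is convex and nondecreasing in $s$, so
$$16\big[f_k(1)-f_k(0)-f_k'(0)\big]\ge q(1)^2-q(0)^2-2q(0)q'(0)\ge\big(q(1)-q(0)\big)^2.$$
Moreover, $M^{k-1}=q^{2-2/k}$ increases by at most $2(q(1)-q(0))$. Hence
$$f_k(1)-f_k(0)-f_k'(0)\ge\frac1{64}\Big(u(\mathsf x^{\boxplus(k-1)})-u(\mathsf x'^{\boxplus(k-1)})\Big)^2.\tag{15}$$

Now follow $U$ along the path
$$(\mathsf x_0,\mathsf y_0),\ (\mathsf x_1,\mathsf y_0),\ (\mathsf x_1,\mathsf y_1),\ \dots,\ (\mathsf x_l,\mathsf y_l),\ (\Delta_\infty,\mathsf y_l).$$
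Sum the increments using (12), (13) and (15), evaluate the endpoints by (11), and let $l\to\infty$. This proves (8). Since $u(\mathsf y_l)=\sum_kkm_ku_{k,l}/d$, the Cauchy–Schwarz inequality gives (9). ∎

### B. Stability

The condition $r\lambda_2\rho'(1)\le1$ is necessary for successful decoding [5], [8]. We need a version that is uniform over ensembles, and obtain it by the same erasure decomposition. In this proposition we allow $\lambda_1>0$. We also allow $\lambda(1)<1$, in which case the missing weight is assigned to $\Delta_\infty$.

**Proposition 3 (Uniform Necessary Stability Condition).** For $\eta>0$ and $A\ge1$ there is $\omega=\omega(\mathsf W,\eta,A)>0$ with the following property. If for some $K$,
$$K\lambda_2\le A\qquad\text{and}\qquad r\lambda_2\sum_{k\le K}(k-1)\rho_k\ge1+\eta,$$
then $e(\mathsf y_l)\ge\omega$ for all $l$.

*Proof:* Let $\pi$ be the Cauchy law with characteristic function $e^{-|L|/2}$. Since $1-|D|=Ze^{-|L|/2}$, every channel satisfies $e(\mathsf x)=\int\Phi_\vartheta(\mathsf x)\,\pi(d\vartheta)$. Because $\operatorname{Re}\Phi_\vartheta(\mathsf W)\to r$ as $\vartheta\to0$, we can choose an even $N$ such that
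$$\Big(\frac{1+\eta}r\Big)^N\int\big(\operatorname{Re}\Phi_\vartheta(\mathsf W)\big)^N\pi(d\vartheta)\ge2.\tag{16}$$
Put $\omega=1/(2NA^N)$. We show that $e(\mathsf y)\ge\omega$ implies $e(F^N(\mathsf y))\ge\omega$. This suffices, since $e(\mathsf y_0)=1$ and $e(\mathsf y_l)$ is nonincreasing.

Improve the supporting tree of $F^N(\mathsf y)$ in three ways. Replace $\mathsf y$ at the leaves by the BEC with erasure probability $\omega$, reveal all variables of degree other than two, and reveal the outputs of all checks of degree above $K$. Call a path *open* if it descends through unrevealed nodes to an erased leaf. A message with no open path is perfect.

Put $g=\lambda_2\sum_{k\le K}(k-1)\rho_k\le A$. After $j$ iterations, let $q_j$ be the probability of at least one open path, and $p_j$ the probability of exactly one. Then $p_0=\omega$, $q_j\le\omega A^j$, and
$$p_{j+1}=\lambda_2p_j\sum_{k\le K}(k-1)\rho_k(1-\lambda_2q_j)^{k-2}\ge gp_j(1-\omega A^{j+1}).$$
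Hence $p_N\ge\omega g^N/2$.

Along a unique open path, each variable node multiplies $\Phi_\vartheta$ by $\Phi_\vartheta(\mathsf W)$. Each check node has at least one other input, and all its other inputs are perfect. It therefore multiplies $D$ by a uniform sign, which replaces $\Phi_\vartheta$ by its real part. The resulting channel has $\Phi_\vartheta=(\operatorname{Re}\Phi_\vartheta(\mathsf W))^N$. By (16), this event alone contributes at least $\omega$ to $e$. ∎

### C. Convergence Rate

As in Proposition 1, variable degrees zero and one are allowed here.

**Proposition 4 (Uniformly Fast Convergence).** For every $\tau_0\ge1$ there are $b\in(0,1)$, $\eta>0$ and an integer $N$, depending only on $\mathsf W$ and $\tau_0$, with the following property. Suppose
$$\tau\le\tau_0,\qquad r\lambda_2\rho'(1)\le1+\eta,\qquad\Lambda_1\le\eta.$$
If $B(\mathsf y)\le b$, then $B(F^j(\mathsf y))\le b^2/2$ for some $j\le N$. Moreover, for positive constants $c_1,c_2$ depending only on $\mathsf W$,
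$$b\ge\frac{c_1}{\tau_0\ln^2(2\tau_0)},\qquad N\le c_2\ln^3(2\tau_0).$$

*Proof:* In Proposition 1 take $\theta=c_0/\ln(2\tau_0)$, and set
$$b=\frac{\gamma}{70\tau_0},\qquad\eta=\frac{\gamma b^2}{25\tau_0},\qquad N=\Big\lceil\frac2\gamma\ln\frac3b\Big\rceil.$$
Here $\xi=(2\tau_0)^{-1/(2c_0)}$. For a sufficiently small $c_0$ depending only on $\sigma$ and $\theta_0$, we have $\theta\le\theta_0$ and $\xi\le b^2/150$ for all $\tau_0\ge1$. The stated bounds on $b$ and $N$ follow.

Suppose $b^2/2\le B(\mathsf y)\le2b$, so that $G(\mathsf y)\ge5b^2$. By (7), $G(F(\mathsf y))$ is at most $(1-\gamma)G(\mathsf y)$ plus the four terms
$$\eta G(\mathsf y),\qquad72(1+\eta)\gamma\xi,\qquad11\tau_0\eta,\qquad33\tau_0B(\mathsf y)^2.$$
Each of them is at most $\gamma G(\mathsf y)/10$. Therefore
$$G(F(\mathsf y))\le(1-\gamma/2)\,G(\mathsf y).$$

Starting from $B\le b$, we have $G\le12b$. While $G$ decreases, $B\le G/10<2b$, so the contraction continues until $B\le b^2/2$. If it applies $N$ times, then $G\le12be^{-\gamma N/2}\le4b^2$, and hence $B\le b^2/2$. ∎

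*Proof of Theorem 1:* Since $p_e=0$, we have $h=0$, and Proposition 2 gives $R\le C$. Thus $\tau\le\kappa/(1-C)$. Proposition 3, with $K$ the maximum check degree, gives $r\lambda_2\rho'(1)\le1$. By (2), this implies $r\Lambda_2\tau\le3/4$. Hence $\tau\le\tau_0$, where
$$\tau_0=\max\Big\{\frac1{1-C},\frac1r\Big\}\cdot\min\Big\{\kappa,\frac1{\Lambda_2}\Big\}\ge1.$$

Take $b$ and $N$ from Proposition 4. Let $l\ge1$ be the first iteration with $u(\mathsf y_l)\le b^2$. Then $B(\mathsf y_l)\le b$ by (1), and so $u(\mathsf y_{l+N})\le B(\mathsf y_{l+N})\le b^2/2$.

In the $N+1$ steps from $l-1$ to $l+N$, the value of $u$ thus falls by at least $b^2/2$. By (9) and the Cauchy–Schwarz inequality,
$$(C-R)\ln2\ \ge\ \frac{b^4}{256\,\tau_0(N+1)}\ \ge\ \frac{c_3}{\tau_0^{5}\ln^{11}(2\tau_0)},\tag{17}$$
where $c_3>0$ depends only on $\mathsf W$. The right side is at least a positive constant times $\tau_0^{-6}$. ∎

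## VI. Discussion

The constant in Theorem 1 depends on the channel only through $\sigma$, $\theta_0$ and lower bounds on $r$ and $1-C$. It is therefore locally uniform along the Gaussian, binary symmetric and z-channel families. In particular, the thresholds of all rate-$1/2$ ensembles with two consecutive check degrees stay a fixed number of decibels away from the Shannon limit of the Gaussian channel.

The constants produced by the proof are extremely small, and we have not tried to optimize them. For the binary symmetric channel of capacity $1/2$ and two consecutive check degrees, one may take $\sigma=1$, $\theta=1/80$ and $\tau_0=2.06$. Then (17) gives a gap of about $10^{-39}$. There is thus no conflict with the numerical results of [5], [7], [8]. The theorem shows that the optimized gap has a positive limit, but does not locate that limit.

Our results do not exclude capacity-achieving sequences whose check degrees have heavy tails or spread over many scales, and we make no claim about their existence. Nor do we claim that the exponents $6$ and $3/2$ are optimal.

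## VII. Further Implications: Multi-Edge Ensembles

The obstruction also applies to graphs with several edge types [24]. Suppose there are $T$ types. Let $m_{\mathbf k}$ be the number of checks, per variable node, having $k_t$ edges of each type $t$, and let $d_t=\sum_{\mathbf k}k_tm_{\mathbf k}$. Density evolution now tracks one pair $(\mathsf x_t,\mathsf y_t)$ for each type. We assume the following.

- Every variable node is transmitted and has total degree at least two.
- Every check has total degree at least three.
- No check has exactly one edge of any type.

The variable degree distribution has finite support and is otherwise arbitrary.

**Theorem 3 (Multi-Edge Ensembles).** For every non-erasure $\mathsf W$, every $T$ and every $\tau_0$, there is $c>0$ with the following property. If an ensemble as above has $p_e=0$ and $\sum_{\mathbf k}k_t^2m_{\mathbf k}\le\tau_0d_t^2$ for all $t$, then $C-R\ge c$.

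The proof is in Appendix II.

Systematic irregular repeat-accumulate (IRA) codes achieve the capacity of the BEC and perform very well on the Gaussian channel [23]. Each of their checks has $a$ edges to information bits and two edges to accumulator bits.

**Corollary 3 (IRA Codes).** On a non-erasure channel, systematic IRA ensembles with $p_e=0$ have rates bounded away from $C$. The bound is uniform over $a\ge2$ and over all distributions of repetition degrees at least two.

*Proof:* There are $T=2$ types and a single class of checks, so $\sum_{\mathbf k}k_t^2m_{\mathbf k}/d_t^2=1/(1-R)$. Successful decoding requires $R\le C$, so Theorem 3 applies with $\tau_0=1/(1-C)$. ∎

Spatially coupled ensembles are outside the scope of Theorem 3, since their number of edge types grows as the gap shrinks. Ensembles with punctured or degree-one variable nodes are not covered either.

## VIII. Conclusions

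Optimizing the variable degrees over a concentrated check degree distribution achieves capacity under BP on the erasure channel, and on no other binary-input memoryless channel. The same holds for the symmetric information rate of asymmetric channels, with either linear or coset codes. A vanishing gap requires density evolution to move in vanishing steps, while finite nonzero LLRs force a step of definite size near the end of decoding. Any capacity-achieving sequence of standard ensembles on such a channel must have widely spread check degrees and a vanishing fraction of degree-two variable nodes. The true size of the limiting gap, and the effect of punctured nodes, remain to be determined.

## Appendix I. Proof of Theorem 2

Suppose that $\mathsf E\Xi^{3/2}<\infty$. We omit the sequence index $n$, and take limits as $n\to\infty$. The hypotheses give $\delta\to0$.

Choose $K_n\to\infty$ so slowly that
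$$\sum_{k\le K_ns}m_k(k/s)^a\to(1-C)\,\mathsf E\Xi^a,\qquad a=1,2,\tag{18}$$
where the second limit may be infinite. Call a check *light* if its degree is at most $K_ns$, and *heavy* otherwise. The number $m_>$ of heavy checks per variable node tends to zero.

Let $\bar d=\sum_{\rm light}km_k$, let $p=\bar d/d$, and let $\bar\rho_k=km_k/\bar d$ for light $k$. By (18) with $a=1$,
$$\frac{\bar d}{s}\to(1-C)\mathsf E\Xi\in(0,\infty),\qquad\lim_{K\to\infty}\limsup_n\sum_{k>Ks}\bar\rho_k=0.\tag{19}$$

Deleting the heavy checks keeps each variable socket with probability $p$. Let $\bar\Lambda_i$ be the resulting node fractions. The corresponding edge polynomial is $\bar\lambda(t)=\lambda(1-p+pt)$, with $\bar d\bar\lambda_i=i\bar\Lambda_i$. Let $\bar F$ be the density evolution map of $(\bar\lambda,\bar\rho)$.

Let $\bar{\mathsf y}_l=\bar\rho(\mathsf x_l)$ be the output of the light checks in the *original* decoder. Ignoring the heavy messages degrades the variable node outputs, so
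$$\bar F^j(\bar{\mathsf y}_l)\preceq\bar{\mathsf y}_{l+j}.\tag{20}$$

*Step 1: All steps are small.* Fix $K$. By (8) and the Cauchy–Schwarz inequality, each decrement of $u(\bar{\mathsf y}_l)$, and also its limit in $l$, is at most
$$\sum_{k>Ks}\bar\rho_k+\frac{Ks}{\bar d}\sqrt{64(1-R)\delta}.$$
Together with (19), this gives
$$\sup_l\big(u(\bar{\mathsf y}_l)-u(\bar{\mathsf y}_{l+1})\big)\to0,\qquad\lim_{l\to\infty}u(\bar{\mathsf y}_l)\to0.\tag{21}$$

*Step 2: The light ensemble is asymptotically stable.* We show that
$$\bar\Lambda_1\to0,\qquad\limsup_n\ r\bar\lambda_2\sum_{k\le Ks}(k-1)\bar\rho_k\le1\quad\text{for every }K.\tag{22}$$

Fix $\omega>0$. Since $e(\mathsf x^{\boxplus(k-1)})=1-(1-e(\mathsf x))^{k-1}$, we have
$$e(\bar{\mathsf y}_l)\le\sum_{k>Ks}\bar\rho_k+Ks\,e(\mathsf x_l).$$
By (19), there is therefore $c_\omega>0$ such that, for large $n$, $e(\bar{\mathsf y}_l)\ge\omega$ implies $\bar d\,e(\mathsf x_l)\ge c_\omega$.

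At such an iteration, improve the heavy messages by erasure decomposition. Using $kt(1-t)^{k-1}\le1$, the fraction of all edges that then carry a perfect heavy message is
$$\sum_{\rm heavy}\frac{km_k}d\big(1-e(\mathsf x_l)\big)^{k-1}\le\min\Big\{\frac{m_>}{d\,e(\mathsf x_l)},\,1-p\Big\}\le p\zeta,$$
where $\zeta=\min\{m_>/c_\omega,\ (1-p)/p\}\to0$. The other heavy messages are erased.

It follows that $\bar{\mathsf y}_{l+1}\preceq\hat F(\bar{\mathsf y}_l)$ whenever $e(\bar{\mathsf y}_l)\ge\omega$. Here $\hat F$ is the map with check distribution $\bar\rho$ and variable polynomial
$$\hat\lambda(t)=\lambda(1-p-p\zeta+pt),$$
whose missing weight is assigned to $\Delta_\infty$. Since $\lambda$ and $\lambda'$ are convex and nondecreasing on $[0,1]$,
$$\bar d\hat\lambda_1\ge\bar\Lambda_1-2\zeta,\qquad2\bar\Lambda_2-6\zeta\le\bar d\hat\lambda_2\le2.\tag{23}$$

If $e(\hat F^l(\Delta_0))\ge\omega$ for all $l$, then induction gives $\bar{\mathsf y}_l\preceq\hat F^l(\Delta_0)$ and $e(\bar{\mathsf y}_l)\ge\omega$ for all $l$. By (21), this is impossible for large $n$. It remains to show that a failure of (22) produces exactly this situation for some fixed $\omega$.

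Suppose first that $\bar\Lambda_1\ge\eta>0$ along a subsequence. By (23), every variable node output in $\hat F$ eventually has $e\ge\eta\,e(\mathsf W)/(2\bar d)$. Since $1-R\le1$ for large $n$, at least half the mass of $\bar\rho$ lies on degrees $k\ge\bar d/2$, and these satisfy $k-1\ge\bar d/3$. Every output of $\hat F$ therefore has
$$e\ge\tfrac12\big(1-\exp(-\eta\,e(\mathsf W)/6)\big).$$
We take this number as $\omega$.

Suppose next that the second assertion of (22) fails for some $K$. By (19) and (23), along a subsequence $\hat F$ satisfies the hypotheses of Proposition 3 with cutoff $Ks$. The constants $\eta$ and $A$ can be chosen independently of $n$ and $\omega$. We take the $\omega$ supplied by that proposition. This proves (22).

*Step 3: Some step is large.* We claim that there are fixed $b\in(0,1)$ and $N$ such that, for large $n$,
$$B(\mathsf y)\le b\quad\Longrightarrow\quad B(\bar F^j(\mathsf y))\le b^2/2\ \text{ for some }j\le N.\tag{24}$$

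Suppose $\mathsf E\Xi^2<\infty$. By (18), the parameter $\tau$ of the light ensemble is bounded, and $k^2/s^2$ is uniformly integrable over the light checks. Since $\bar\lambda_2\le2/\bar d$, (22) then yields $\limsup r\bar\lambda_2\bar\rho'(1)\le1$. Proposition 4 gives (24).

Suppose $\mathsf E\Xi^2=\infty$. The expression in the second part of (22) is at least
$$\tfrac43\,r\bar\Lambda_2\sum_{k\le Ks}k^2m_k/\bar d^{\,2}.$$
Letting $K\to\infty$ shows that $\bar\Lambda_2\to0$.

Fix $\beta\le3/4$ and suppose $B(\mathsf y)\le\beta$. For large $n$,
$$\bar d\,B(\mathsf W\circledast\bar\lambda(\mathsf y))\le\bar\Lambda_1+2\bar\Lambda_2+3\beta^2\le4\beta^2.$$
By (5), $B$ is subadditive at check nodes. Hence, with $a=4/((1-C)\mathsf E\Xi)$,
$$B(\bar F(\mathsf y))\le\sum_k\bar\rho_k\min\Big\{1,\frac{4k\beta^2}{\bar d}\Big\}\ \longrightarrow\ \frac{\mathsf E\big[\Xi\min\{1,a\beta^2\Xi\}\big]}{\mathsf E\Xi}.$$
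After division by $\beta$, the integrand is at most $\sqrt a\,\Xi^{3/2}$ and tends to zero as $\beta\to0$. By dominated convergence, the limit is less than $\beta/2$ for all $\beta$ up to some $b>0$. Applying this to the finitely many values $\beta=b,b/2,b/4,\dots$ that exceed $b^2/2$ gives (24).

Finally, let $l\ge1$ be the first iteration with $u(\bar{\mathsf y}_l)\le b^2$. It exists for large $n$ by (21). By (1), (20) and (24), we have $u(\bar{\mathsf y}_{l+N})\le b^2/2$. Some decrement of $u(\bar{\mathsf y}_l)$ is thus at least $b^2/(2N+2)$, contradicting (21). ∎

## Appendix II. Proof of Theorem 3

First, $p_e=0$ forces all messages to become perfect. Indeed, every variable node must have an edge of some type $t$ with $B(\mathsf y_t)\to0$, so its messages on all its other edges become perfect. Every check with a type-$t$ edge has a second one, so $B(\mathsf y_t)\to0$ also forces $B(\mathsf x_t)\to0$. Thus all variable node outputs become perfect, and so do all check node outputs.

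*Matching.* Define $U$ as before: the average variable node entropy, plus the check entropies weighted by $m_{\mathbf k}$, minus $\sum_td_tH(\mathsf x_t\circledast\mathsf y_t)$. Equations (11)–(13) hold with the inputs of each type interpolated simultaneously.

For a check of degree $\mathbf k$, put $P=\prod_tM_t^{k_t}$ and $q=\sqrt P$. Applying (14) to each ordered pair of sockets gives $f_{\mathbf k}''\ge P''/16$. Since no $k_t$ equals one, $q$ is a product of nonnegative nondecreasing convex functions, and is convex.

The output on a type-$t$ socket has second moment $P_t=P/M_t$. Because $k_t\ge2$, we have $P_t\le q$. Also $P_t'/P_t\le P'/P=2q'/q$, so $P_t'\le2q'$. Thus (15) holds for every socket. Summing over iterations and applying the Cauchy–Schwarz inequality gives, for every $t$,
$$\sum_l\big(u(\mathsf y_{t,l})-u(\mathsf y_{t,l+1})\big)^2\le64\,\tau_0(C-R)\ln2.\tag{25}$$

*Stability.* Let $\Lambda_{vw}$ be the number, per variable node, of type-$v$ sockets on degree-two nodes whose other socket has type $w$. Put
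$$Q_{tv}=\frac{\sum_{\mathbf k}m_{\mathbf k}k_t(k_v-1_{\{t=v\}})}{d_td_v},\qquad\Gamma_{tw}=\sum_vQ_{tv}\Lambda_{vw}.$$
The Cauchy–Schwarz inequality gives $Q_{tv}\le\tau_0$, and hence $\Gamma_{tw}\le2\tau_0$. Let $\varrho$ be the spectral radius of $\Gamma$, and let $\mathbf v\ne0$ be a nonnegative eigenvector for it.

Suppose $r\varrho>1$, and choose $N$ by (16) with $1+\eta=r\varrho$. Repeat the proof of Proposition 3 with leaf erasure probabilities $\omega\mathbf v$. The probability of exactly one open path below a type-$t$ message is $\omega\varrho^N\mathbf v_t+O(\omega^2)$. For small $\omega$, the inequalities $e(\mathsf y_t)\ge\omega\mathbf v_t$ are therefore preserved by $N$ iterations. This contradicts successful decoding, so $r\varrho\le1$.

*Convergence rate.* Let $\mathbf G=(G(\mathsf y_t))_t$, and let $\mathbf G'$ be its value after one iteration. Below, $A$ denotes constants depending only on $T$ and $\tau_0$. When every $B(\mathsf y_t)\le3/4$, Lemma 2 and (6) give, as in the proof of (7), the componentwise bound
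$$\mathbf G'\le(1-\gamma)\,r\Gamma\mathbf G+A\big(\xi+\|\mathbf G\|_\infty^2\big)\mathbf 1.$$

The matrix $r\Gamma$ has bounded entries and spectral radius at most one. By Schur triangularization, $\|(r\Gamma)^j\|_\infty\le A(1+j)^{T-1}$. Hence the norm
$$\|\mathbf w\|_*=\sup_{j\ge0}\,(1-\gamma/2)^j\,\|(r\Gamma)^j\mathbf w\|_\infty$$
satisfies $\|\mathbf w\|_\infty\le\|\mathbf w\|_*\le A\gamma^{-T}\|\mathbf w\|_\infty$. It is monotone on nonnegative vectors, and $\|r\Gamma\mathbf w\|_*\le\|\mathbf w\|_*/(1-\gamma/2)$. Therefore
$$\|\mathbf G'\|_*\le(1-\gamma/2)\|\mathbf G\|_*+A\gamma^{-T}\big(\xi+\|\mathbf G\|_*^2\big).$$

Put $b=\gamma^{2T+2}$. If every $B(\mathsf y_t)\le b$, then $\|\mathbf G\|_*\le A\gamma^{T+2}$. As $\theta\to0$, $\xi$ is smaller than every power of $\gamma$. We may thus fix $\theta=\theta(\mathsf W,T,\tau_0)$ so small that $\|\mathbf G\|_*$ contracts by the factor $1-\gamma/4$ until it is at most $b^2$. After some $N=N(\mathsf W,T,\tau_0)$ iterations, every $B(\mathsf y_t)$ is then at most $b^2/2$.

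Apply this at the first iteration $l$ with $\max_tu(\mathsf y_{t,l})\le b^2$. For some type $t$, the value of $u(\mathsf y_t)$ falls by at least $b^2/2$ between iterations $l-1$ and $l+N$. By (25),
$$(C-R)\ln2\ge\frac{b^4}{256\,\tau_0(N+1)}.\qquad∎$$
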